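\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{url,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathcal{S}^{d}}
\newcommand{\oF}{\overline{F}}
\newcommand{\uF}{\underline{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Comparison for Arbitrary Finsler Norms]{A Short Proof of Comparison for Equations with Gradient Discontinuities Compatible with an Arbitrary Finsler Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subject of this paper is the comparison principle of Morfe and Souganidis for elliptic and parabolic operators whose discontinuities in the gradient are compatible with a Finsler norm. We give a short proof that works for every Finsler norm and requires no special test functions. It rests on a first derivative test, which shows that the Hessian of any semiconvex function has the required form almost everywhere. The same test yields, in a few lines, the existence of shielding norms in the polyhedral and $C^{2}$ cases.
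\end{abstract}

\maketitle

\section{Introduction}

We study comparison for degenerate second-order equations whose nonlinearity jumps in the gradient variable, along a set dictated by a Finsler norm. This class was introduced by Morfe and Souganidis \cite{ms}, with lattice growth models and $L^{\infty}$-variational problems in view.

The established way to handle such jumps is to design a test function whose derivatives stay where the nonlinearity is unambiguous. Most of the effort goes into the design, which changes from one class of norms to the next.

Our point is that no design is necessary. The subsolution and the supersolution supply a suitable test function themselves, namely the regularized maximum of their difference, regarded as a function of a translation. The resulting proof does not depend on the shape of the norm.

Two examples from \cite{ms} show what kind of equation is involved.

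\subsection*{Surface growth models}
Chatterjee and Souganidis \cite{cs} considered surfaces over $\mathbb{Z}^{d}$ in which each height is updated using the median of the neighboring heights. The scaling limit is $u_{t}=F(Du,D^{2}u)$, where
\[
F(p,X)=X_{ii}\quad\text{if}\quad |p_{i}|<|p_{j}| \ \text{ for all } j\neq i .
\]
This operator jumps when the smallest of the $|p_{j}|$ is not unique. It is compatible, in the sense recalled below, with a polyhedral norm \cite[Section 5]{ms}.

\subsection*{Finsler infinity Laplacian}
A Finsler norm is a convex, positively one-homogeneous function $\varphi:\R^{d}\to[0,\infty)$ that vanishes only at $0$. Its dual is $\varphi^{*}(p)=\max\{\ip{p}{q}:\varphi(q)\leq1\}$. The infinity Laplacian of $\varphi$ is described by the pair
\begin{equation}\label{E:G}
\overline{G}(p,X)=\max_{q\in\partial\varphi^{*}(p)}\ip{Xq}{q},\qquad
\underline{G}(p,X)=\min_{q\in\partial\varphi^{*}(p)}\ip{Xq}{q}.
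\end{equation}
The two can differ at every $p$ where $\varphi^{*}$ is not differentiable, and such points may be dense.

\subsection*{Compatibility with a Finsler norm}
Throughout, $\oF,\uF:\R^{d}\times\Sd\to\R$ satisfy
\begin{equation}\label{A:basic}
\begin{gathered}
\oF(p,\cdot)\ \text{and}\ \uF(p,\cdot)\ \text{are nondecreasing for each}\ p\in\R^{d},\\
\oF\in USC(\R^{d}\times\Sd),\qquad \uF\in LSC(\R^{d}\times\Sd).
\end{gathered}
\end{equation}
Given a Finsler norm $\varphi$ and $p\in\R^{d}$, let
\[
V(p)=\R p+\partial\varphi^{*}(p)^{\perp}
\quad\text{and}\quad
\mathcal{S}(p,\varphi)=\{X\in\Sd:\pi_{V(p)}X\pi_{V(p)}=X\}.
\]
The next two definitions are those of \cite{ms}.

\begin{definition}
The pair $(\oF,\uF)$ is \emph{compatible with $\varphi$} if $\oF(p,X)=\uF(p,X)$ whenever $p\in\R^{d}$ and $X\in\mathcal{S}(p,\varphi)$.
\end{definition}

\begin{definition}
A Finsler norm $\psi\in C^{2}(\R^{d}\setminus\{0\})$ is a \emph{shielding norm for $\varphi$} if $D^{2}\psi(q)\in\mathcal{S}(D\psi(q),\varphi)$ for all $q\neq0$.
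\end{definition}

The argument of \cite{ms} has two parts. First, following Ishii \cite{ishii}, comparison is proved under the assumption that a shielding norm exists. Second, shielding norms are found when $\varphi$ is polyhedral, when $\varphi$ is $C^{2}$, and when $\varphi^{*}$ is $C^{1}$ away from the origin. The infinity Laplacian in dimension two is treated by a separate method.

\subsection*{Main results}
Our first theorem is \cite[Theorem 1]{ms} with the assumption of a shielding norm removed.\footnote{In the statement of \cite[Theorem 1]{ms}, the letters $w$ and $v$ are interchanged in the initial condition. This is a misprint: \eqref{A:initial} is the condition used in the proof there.}

\begin{theorem}\label{T:parabolic}
Let $\varphi$ be any Finsler norm in $\R^{d}$, and let $(\oF,\uF)$ satisfy \eqref{A:basic} and be compatible with $\varphi$. Suppose that $w\in USC(\R^{d}\times[0,T))$ and $v\in LSC(\R^{d}\times[0,T))$ are bounded, that
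\[
w_{t}-\oF(Dw,D^{2}w)\leq0\quad\text{and}\quad v_{t}-\uF(Dv,D^{2}v)\geq0\quad\text{in}\ \R^{d}\times(0,T),
\]
and that
\begin{equation}\label{A:initial}
\lim_{\delta\to0^{+}}\sup\{w(x,0)-v(y,0):\|x-y\|\leq\delta\}\leq0 .
\end{equation}
Then $w\leq v$ in $\R^{d}\times[0,T)$.
\end{theorem}

The elliptic version is Proposition~\ref{P:elliptic} below. As a consequence of Theorem~\ref{T:parabolic}, the well-posedness result \cite[Theorem 4]{ms} holds with no restriction on the norm.

\begin{corollary}\label{C:caloric}
Let $\varphi$ be any Finsler norm in $\R^{d}$. For each $u_{0}\in BUC(\R^{d})$ and $T>0$, there is exactly one $u\in BUC(\R^{d}\times[0,T])$ with $u(\cdot,0)=u_{0}$ and
\[
u_{t}-\overline{G}(Du,D^{2}u)\leq0,\qquad u_{t}-\underline{G}(Du,D^{2}u)\geq0\qquad\text{in}\ \R^{d}\times(0,T).
\]
\end{corollary}

Although shielding norms are no longer needed for comparison, we also recover the two existence theorems \cite[Theorems 2 and 3]{ms} in full.

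\begin{theorem}\label{T:shielding}
Let $\varphi$ be a Finsler norm in $\R^{d}$.
\begin{itemize}
\item[(i)] If $\varphi\in C^{2}(\R^{d}\setminus\{0\})$, then $\varphi$ is one of its own shielding norms.
\item[(ii)] If $\varphi$ is polyhedral, that is, a maximum of finitely many linear functions, then for every $\delta>0$ it has a shielding norm $\psi$ with $|\psi-\varphi|\leq\delta$ on the Euclidean unit sphere.
\end{itemize}
\end{theorem}

Both theorems come from one observation (Lemma~\ref{L:key}): if $DH$ and $\varphi^{*}(DH)$ are differentiable at a point, then $D^{2}H\in\mathcal{S}(DH,\varphi)$ there. When $H$ is semiconvex, this happens almost everywhere, which is enough for Theorem~\ref{T:parabolic}. When $H$ is the norm in Theorem~\ref{T:shielding}, it happens at every nonzero point, because $\varphi^{*}(DH)$ can be written down.

The proof of Theorem~\ref{T:parabolic} quotes three classical results, those of Alexandrov and Stepanov and the maximum principle for semicontinuous functions. The proof of Theorem~\ref{T:shielding} uses only calculus. In particular, the mollification, the formula for the Hessian measure of $\varphi$, and the analysis of faces and second fundamental forms in \cite[Section 4]{ms} are all avoided.

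\subsection*{Literature review}
Our reference for viscosity solutions is Crandall, Ishii and Lions \cite{user}. Singularities at $p=0$ were handled by Evans and Spruck \cite{es} and Chen, Giga and Goto \cite{cgg}. Finitely many singular directions were allowed by Ohnuma and Sato \cite{os} and Gurtin, Soner and Souganidis \cite{gss}, a submanifold of them by Ishii \cite{ishii}, and countably many by Morfe \cite{morfe_level}. Shielding goes back to Crandall, Gunnarsson and Wang \cite{cgw}.

Apart from \cite{ms}, the closest work is that of Morfe \cite{morfe}. He proved comparison for the infinity Laplacian of an arbitrary Finsler norm in bounded domains, using $C^{1,1}$ approximations of the norm, conical test functions and a perturbation argument, and he left unbounded domains open. Theorem~\ref{T:parabolic} applies in the whole space and to every compatible pair, and we know of no earlier proof in this generality. On the other hand, \cite{morfe} allows an $x$-dependent diffusion coefficient, which we do not treat.

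Several of our ingredients are borrowed. The doubling of variables and the final use of compatibility follow \cite{ishii,ms}. The maximum of the difference of translates, and its semiconvexity, were used by Barles and Busca \cite{bb} for equations without a zeroth-order term. Lemma~\ref{L:ae} is an instance of the principle behind the chain rule of Ambrosio and Dal Maso \cite{ad}. The matrix in Lemma~\ref{L:matrix} is a generalized Schur complement; compare \cite{anderson}. Finally, smoothing a maximum by a sum of convex cutoffs is the device behind Kuiper's smooth norm on $c_{0}$ (see \cite{bf}), and the fact that nearly active linear functions are active at a common point is also used in \cite[Lemma 2]{ms}.

\subsection*{Organization of the paper}
Section 2 states the classical results and proves three short lemmas. Section 3 contains the comparison proofs. Section 4, which depends only on Lemma~\ref{L:key}, proves Theorem~\ref{T:shielding}.

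\subsection*{Notation}
We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm, and $\pi_{V}$ for the orthogonal projection onto a subspace $V$. The space $\Sd$ of symmetric $d\times d$ matrices carries the usual order and the operator norm. Differential inequalities are understood in the viscosity sense. The parabolic semijets $\mathcal{P}^{2,\pm}$ and their closures $\overline{\mathcal{P}}^{2,\pm}$ are as in \cite{user}.

\section{Preliminaries}

\subsection*{Finsler norms}
The dual norm $\varphi^{*}$ is Lipschitz continuous, and
\[
\partial\varphi^{*}(p)=\{q:\varphi(q)\leq1,\ \ip{p}{q}=\varphi^{*}(p)\}.
\]
Let $L(p)$ be the span of the differences $q-q'$ with $q,q'\in\partial\varphi^{*}(p)$. Then
\begin{equation}\label{E:S}
\mathcal{S}(p,\varphi)=\{X\in\Sd: X\ \text{vanishes on}\ L(p)\}.
\end{equation}
To see this, it suffices to check that $L(p)$ equals $V(p)^{\perp}=p^{\perp}\cap\operatorname{span}\partial\varphi^{*}(p)$. If $p=0$, both spaces are $\R^{d}$. If $p\neq0$, a combination $\sum c_{j}q_{j}$ of points of $\partial\varphi^{*}(p)$ is orthogonal to $p$ exactly when $\sum c_{j}=0$, and these combinations make up $L(p)$.

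\subsection*{Three classical theorems}
We use the following results.

\smallskip
\emph{Alexandrov's theorem} (see \cite[Theorems 1.1 and 1.2]{ach}). If $u:\R^{d}\to\R$ is convex, then for almost every $z$ there are $p\in\R^{d}$ and $A\in\Sd$ such that, as $h\to0$,
\[
u(z+h)=u(z)+\ip{p}{h}+\tfrac12\ip{Ah}{h}+o(\|h\|^{2})
\]
and $\|p'-p-Ah\|=o(\|h\|)$ uniformly over $p'\in\partial u(z+h)$.

\smallskip
\emph{Stepanov's theorem} (see \cite[3.1.9]{federer} or \cite{maly}). An arbitrary function $u:\R^{d}\to\R$ is differentiable at almost every point $z$ at which $u(z+h)-u(z)=O(\|h\|)$ as $h\to0$.

\smallskip
\emph{The maximum principle for semicontinuous functions} (\cite[Theorem 8.3]{user}, with the parameter there equal to $1$). Let $u_{1},-u_{2}\in USC(\R^{d}\times(0,T))$. Assume that, for $(a,p,X)$ in $\mathcal{P}^{2,+}u_{1}(x,t)$ or $\mathcal{P}^{2,+}(-u_{2})(x,t)$, the number $a$ is bounded above when $(x,t,p,X)$ ranges over a compact set. Let $g$ be a quadratic polynomial with Hessian $M$. If
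\[
u_{1}(x,t)-u_{2}(y,t)-g(x-y)
\]
has a local maximum at $(\bar x,\bar y,\bar t)$, then there are $a\in\R$ and $X,Y\in\Sd$ such that
\[
(a,Dg(\bar x-\bar y),X)\in\overline{\mathcal{P}}^{2,+}u_{1}(\bar x,\bar t),\qquad
(a,Dg(\bar x-\bar y),Y)\in\overline{\mathcal{P}}^{2,-}u_{2}(\bar y,\bar t),
\]
$\|X\|,\|Y\|\leq1+2\|M\|$, and
\begin{equation}\label{E:sums}
\ip{Xq}{q}-\ip{Yq'}{q'}\leq\ip{(M+2M^{2})(q-q')}{q-q'}\quad\text{for all}\ q,q'\in\R^{d}.
\end{equation}
The time-independent version, in which $t$, $a$ and the assumption on the jets are omitted, is \cite[Theorem 3.2]{user}.

\subsection*{A first derivative test}
The geometry of $\varphi$ enters only through the next lemma.

\begin{lemma}\label{L:key}
Let $P$ be an $\R^{d}$-valued map defined near $z\in\R^{d}$. If $P$ and $\varphi^{*}\circ P$ are differentiable at $z$ and $A=DP(z)$ is symmetric, then $A\in\mathcal{S}(P(z),\varphi)$.
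\end{lemma}

\begin{proof}
Let $q\in\partial\varphi^{*}(P(z))$. The function $\varphi^{*}\circ P-\ip{P}{q}$ is nonnegative and vanishes at $z$, so its gradient vanishes at $z$. That is,
\[
Aq=D(\varphi^{*}\circ P)(z).
\]
The right-hand side does not depend on $q$. Hence $A$ vanishes on $L(P(z))$, and \eqref{E:S} applies.
\end{proof}

\begin{lemma}\label{L:ae}
Let $H:\R^{d}\to\R$ be such that $H+k\|\cdot\|^{2}$ is convex for some $k$. For almost every $z$, there are $p\in\R^{d}$ and $A\in\mathcal{S}(p,\varphi)$ such that
\begin{equation}\label{E:taylor}
H(z+h)=H(z)+\ip{p}{h}+\tfrac12\ip{Ah}{h}+o(\|h\|^{2}).
\end{equation}
\end{lemma}

\begin{proof}
For each $z$, pick $P(z)$ so that $P(z)+2kz$ is a subgradient of $H+k\|\cdot\|^{2}$ at $z$. By Alexandrov's theorem, at almost every $z$ the map $P$ has a symmetric derivative $A$ and \eqref{E:taylor} holds with $p=P(z)$. Since $\varphi^{*}$ is Lipschitz, $\varphi^{*}(P(z+h))-\varphi^{*}(P(z))=O(\|h\|)$ at all of these points. By Stepanov's theorem, $\varphi^{*}\circ P$ is differentiable almost everywhere. Now apply Lemma~\ref{L:key}.
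\end{proof}

\subsection*{A matrix lemma}
The matrices $X$ and $Y$ in \eqref{E:sums} need not belong to $\mathcal{S}(p,\varphi)$. It is enough that some matrix between them does.

\begin{lemma}\label{L:matrix}
Let $(\oF,\uF)$ satisfy \eqref{A:basic} and be compatible with $\varphi$. If \eqref{E:sums} holds with $M\in\mathcal{S}(p,\varphi)$, then $\oF(p,X)\leq\uF(p,Y)$.
\end{lemma}

\begin{proof}
Write $L=L(p)$. Since $M+2M^{2}$ vanishes on $L$, \eqref{E:sums} gives
\[
\ip{X(q+\ell)}{q+\ell}\leq\ip{Yq}{q}\quad\text{for all}\ q\in\R^{d},\ \ell\in L .
\]
The left-hand side is thus a polynomial in $\ell\in L$, of degree at most two, that is bounded above. It therefore attains its maximum, and the maximizers are the solutions of the linear equation $\pi_{L}X(q+\ell)=0$. A solution can be chosen to depend linearly on $q$, so
\[
\ip{Zq}{q}=\max_{\ell\in L}\ip{X(q+\ell)}{q+\ell}
\]
defines a matrix $Z\in\Sd$, and $X\leq Z\leq Y$. This quadratic form is invariant under translations by $L$, which means that $Z$ vanishes on $L$. Hence $Z\in\mathcal{S}(p,\varphi)$ and
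\[
\oF(p,X)\leq\oF(p,Z)=\uF(p,Z)\leq\uF(p,Y).\qedhere
\]
\end{proof}

\section{Comparison for Arbitrary Norms}

\subsection*{Proof of Theorem \ref{T:parabolic}}
We insert a translation $z$ into the usual quadratic penalty and choose it by Lemma~\ref{L:ae}. The choice is made before localizing in space, which is why the unbounded domain causes no difficulty.

\begin{proof}
We may assume that $T<\infty$. If the conclusion fails, there is a $\sigma>0$ such that
\[
m=\sup_{x,t}\Big\{w(x,t)-v(x,t)-\frac{\sigma}{T-t}\Big\}>0 .
\]

\emph{Step 1: Choice of the translation.}
By \eqref{A:initial}, there is a $\delta>0$ such that $w(x,0)-v(y,0)\leq m/2$ when $\|x-y\|\leq2\delta$. Take $k>0$ with $k\delta^{2}\geq\sup w-\inf v$, and set
\begin{gather*}
\Psi(x,y,z,t)=w(x,t)-v(y,t)-\frac{\sigma}{T-t}-k\|x-y-z\|^{2},\\
H(z)=\sup_{x,y,t}\Psi(x,y,z,t).
\end{gather*}
Considering separately the cases $\|x-y-z\|\leq\delta$ and $\|x-y-z\|>\delta$, we see that
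\begin{equation}\label{E:t0}
\Psi(x,y,z,0)\leq m/2\quad\text{if}\ \|z\|\leq\delta .
\end{equation}
The function $H+k\|\cdot\|^{2}$ is finite, and it is convex because it is a supremum of affine functions. In particular, $H$ is continuous. Since $H(0)\geq m$, Lemma~\ref{L:ae} provides a point $z_{0}$ with $\|z_{0}\|<\delta$ and $H(z_{0})>m/2$ at which \eqref{E:taylor} holds for some $p$ and some $A\in\mathcal{S}(p,\varphi)$.

Given $\epsilon\in(0,1)$, let
\begin{equation}\label{E:g}
g(z)=H(z_{0})+\ip{p}{z-z_{0}}+\tfrac12\ip{(A+\epsilon I)(z-z_{0})}{z-z_{0}} .
\end{equation}
By \eqref{E:taylor}, there is a closed ball $B$ centered at $z_{0}$ such that
\begin{equation}\label{E:touch}
H(z)-g(z)\leq-\tfrac{\epsilon}{4}\|z-z_{0}\|^{2}\quad\text{for}\ z\in B .
\end{equation}

\emph{Step 2: Localization.}
Let $\gamma(y)=(1+\|y\|^{2})^{1/2}$. For $\beta>0$, the function
\[
\Phi_{\beta}=\Psi(x,y,z,t)-g(z)-\beta\gamma(y)
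\]
has compact superlevel sets in $\R^{d}\times\R^{d}\times B\times[0,T)$, so it has a maximum point $(x_{\beta},y_{\beta},z_{\beta},t_{\beta})$. As $\beta\to0^{+}$, the maximum value tends to $\sup(\Psi-g)=\max_{B}(H-g)=0$. Since $\Phi_{\beta}\leq\Psi-g\leq H-g$, it follows from \eqref{E:touch} that
\[
z_{\beta}\to z_{0}\quad\text{and}\quad\Psi(x_{\beta},y_{\beta},z_{\beta},t_{\beta})\to H(z_{0})>m/2 .
\]
Thus, for small $\beta$, the point $z_{\beta}$ is interior to $B$ and, by \eqref{E:t0}, $t_{\beta}>0$.

\emph{Step 3: Conclusion.}
Put $\xi=x_{\beta}-y_{\beta}-z_{\beta}$ and restrict $\Phi_{\beta}$ to the set where $z=x-y-\xi$. The quadratic penalty is constant on this set, so
\[
\Big(w(x,t)-\frac{\sigma}{T-t}\Big)-\big(v(y,t)+\beta\gamma(y)\big)-g(x-y-\xi)
\]
has a local maximum at $(x_{\beta},y_{\beta},t_{\beta})$. The maximum principle applies: its assumption on the jets follows from the differential inequalities, because $\oF$ is locally bounded above and $\uF$ is locally bounded below. We obtain $X,Y\in\Sd$, bounded independently of $\beta$ and $\epsilon$, that satisfy \eqref{E:sums} with $M=A+\epsilon I$ and
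\[
\frac{\sigma}{T^{2}}+\uF\big(Dg(z_{\beta})-\beta D\gamma(y_{\beta}),\,Y-\beta D^{2}\gamma(y_{\beta})\big)\leq\oF\big(Dg(z_{\beta}),X\big).
\]
Now send $\beta\to0^{+}$ and then $\epsilon\to0^{+}$, along subsequences on which $X$ and $Y$ converge. The derivatives $D\gamma$ and $D^{2}\gamma$ are bounded, and $Dg(z_{\beta})\to p$. By the semicontinuity in \eqref{A:basic}, the limiting matrices satisfy
\[
\frac{\sigma}{T^{2}}+\uF(p,Y)\leq\oF(p,X).
\]
They also satisfy \eqref{E:sums} with $M=A\in\mathcal{S}(p,\varphi)$. This contradicts Lemma~\ref{L:matrix}.
\end{proof}

\subsection*{Comparison for elliptic problems}
The next result is \cite[Proposition 6]{ms} without the shielding norm. Here no localization is needed.

\begin{prop}\label{P:elliptic}
Let $\varphi$ and $(\oF,\uF)$ be as in Theorem~\ref{T:parabolic}, let $\Omega\subseteq\R^{d}$ be bounded and open, and let $f:\Omega\to(0,\infty)$ be continuous. Suppose that $w\in USC(\Omega)$ and $v\in LSC(\Omega)$ satisfy
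\begin{gather*}
-\oF(Dw,D^{2}w)\leq0\quad\text{and}\quad-\uF(Dv,D^{2}v)\geq f\quad\text{in}\ \Omega,\\
\lim_{\delta\to0^{+}}\sup\{w(x)-v(y):\|x-y\|+\dist(x,\partial\Omega)+\dist(y,\partial\Omega)\leq\delta\}\leq0 .
\end{gather*}
Then $w\leq v$ in $\Omega$.
\end{prop}

\begin{proof}
Suppose that $m=w(x_{*})-v(x_{*})>0$. Choose $\delta>0$ so small that $x_{*}$ lies in $K=\{x\in\Omega:\dist(x,\partial\Omega)\geq\delta\}$ and the supremum above, taken with $6\delta$ in place of $\delta$, is at most $m/2$. Take $k>0$ with $k\delta^{2}\geq\max_{K}w-\min_{K}v$, and set
\[
H(z)=\max_{x,y\in K}\big\{w(x)-v(y)-k\|x-y-z\|^{2}\big\}.
\]
Choose $z_{0}$, $p$, $A$ and $g$ as in Step 1, and let $(\bar x,\bar y)$ attain $H(z_{0})$. Since $H(z_{0})>m/2$ and $\|z_{0}\|<\delta$, we have $\|\bar x-\bar y\|\leq2\delta$ and $w(\bar x)-v(\bar y)>m/2$. By the choice of $\delta$, neither point lies on $\partial K$.

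Put $\xi=\bar x-\bar y-z_{0}$. For $(x,y)$ near $(\bar x,\bar y)$,
\[
w(x)-v(y)-k\|\xi\|^{2}\leq H(x-y-\xi)\leq g(x-y-\xi),
\]
with equality at $(\bar x,\bar y)$. Applying the maximum principle and sending $\epsilon\to0^{+}$, we find $X,Y$ that satisfy \eqref{E:sums} with $M=A$ and
\[
\uF(p,Y)\leq-f(\bar y)<0\leq\oF(p,X).
\]
This again contradicts Lemma~\ref{L:matrix}.
\end{proof}

\subsection*{Application: The infinity caloric equation}
It remains to check that the pair \eqref{E:G} falls under Theorem~\ref{T:parabolic}; existence is then standard.

\begin{proof}[Proof of Corollary \ref{C:caloric}]
The pair $(\overline{G},\underline{G})$ satisfies \eqref{A:basic} because $\partial\varphi^{*}$ is bounded and has a closed graph. If $X\in\mathcal{S}(p,\varphi)$ and $q,q'\in\partial\varphi^{*}(p)$, then \eqref{E:S} gives
\[
\ip{Xq}{q}-\ip{Xq'}{q'}=\ip{X(q-q')}{q+q'}=0,
\]
so the pair is compatible with $\varphi$. By Theorem~\ref{T:parabolic}, two solutions differ by at most the supremum distance between their initial data. This proves uniqueness. By stability under uniform limits, it also reduces existence to the case of smooth $u_{0}$ with bounded derivatives.

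For such $u_{0}$ and large $C$, the functions $u_{0}-Ct$ and $u_{0}+Ct$ are a subsolution and a supersolution on $\R^{d}\times[0,T+1)$. Perron's method \cite[Section 4]{user} uses only \eqref{A:basic} and $\underline{G}\leq\overline{G}$. It gives a function $u$ between these barriers whose upper envelope is a subsolution and whose lower envelope is a supersolution. By Theorem~\ref{T:parabolic}, the envelopes coincide, so $u$ is a continuous solution. Comparing $u$ with its translates in space and time shows that it is Lipschitz.
\end{proof}

\section{Shielding Norms}

By Lemma~\ref{L:key} with $P=D\psi$, a Finsler norm $\psi\in C^{2}(\R^{d}\setminus\{0\})$ is a shielding norm for $\varphi$ as soon as $\varphi^{*}\circ D\psi$ is differentiable in $\R^{d}\setminus\{0\}$. We verify this in both cases of Theorem~\ref{T:shielding}.

\subsection*{$C^{2}$ norms}
In this case the function is constant.

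\begin{proof}[Proof of Theorem \ref{T:shielding}(i)]
If $q\neq0$, then $\ip{D\varphi(q)}{q'}\leq\varphi(q')$ for all $q'$, with equality at $q'=q$. Hence $\varphi^{*}\circ D\varphi\equiv1$.
\end{proof}

\subsection*{Polyhedral norms}
In this case we arrange that each value of $D\psi$ is a nonnegative combination of vectors on whose cone $\varphi^{*}$ is linear.

\begin{proof}[Proof of Theorem \ref{T:shielding}(ii)]
Write $\varphi(q)=\max_{1\leq i\leq n}\ip{p_{i}}{q}$, and note that $\varphi^{*}(p_{i})\leq1$. For each nonempty $J\subseteq\{1,\dots,n\}$, let
\[
\mu_{J}=\max_{\varphi(q)\leq1}\ \min_{i\in J}\ip{p_{i}}{q}\leq1 .
\]
Take $\eta\in(0,1)$ so small that none of these finitely many numbers lies in $(1-\eta,1)$, and define
\[
\theta(s)=\eta^{-3}(s-1+\eta)_{+}^{3},\qquad\Theta(q)=\sum_{i=1}^{n}\theta(\ip{p_{i}}{q}).
\]
The function $\Theta$ is convex and $C^{2}$, vanishes on $\{\varphi\leq1-\eta\}$, and exceeds $1$ on $\{\varphi>1\}$. Therefore $\{\Theta\leq1\}$ is the unit ball of a Finsler norm $\psi$ with
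\[
\varphi\leq\psi\leq(1-\eta)^{-1}\varphi .
\]
This gives the required approximation when $\eta$ is small.

For $q\neq0$, write $\hat q=q/\psi(q)$. Then $\Theta(\hat q)=1$ and, by convexity, $\ip{D\Theta(\hat q)}{\hat q}\geq\Theta(\hat q)-\Theta(0)=1$. The implicit function theorem, applied to $\Theta(q/\psi(q))=1$, shows that $\psi\in C^{2}(\R^{d}\setminus\{0\})$ and
\[
D\psi(q)=\sum_{i=1}^{n}c_{i}(q)p_{i},\qquad c_{i}(q)=\frac{\theta'(\ip{p_{i}}{\hat q})}{\ip{D\Theta(\hat q)}{\hat q}} .
\]
The coefficients $c_{i}$ are nonnegative and $C^{1}$.

Fix $q\neq0$, and let $J=\{i:c_{i}(q)>0\}=\{i:\ip{p_{i}}{\hat q}>1-\eta\}$. This set is nonempty because $\Theta(\hat q)=1$. Since $\varphi(\hat q)\leq1$, we have $\mu_{J}>1-\eta$, and hence $\mu_{J}=1$. So there is a $\bar q$ with $\varphi(\bar q)\leq1$ and $\ip{p_{i}}{\bar q}=1$ for all $i\in J$. It follows that
\[
\sum_{i}c_{i}(q)=\ip{D\psi(q)}{\bar q}\leq\varphi^{*}(D\psi(q))\leq\sum_{i}c_{i}(q)\varphi^{*}(p_{i})\leq\sum_{i}c_{i}(q).
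\]
Thus $\varphi^{*}\circ D\psi=\sum_{i}c_{i}$ in $\R^{d}\setminus\{0\}$, and this function is $C^{1}$.
\end{proof}

\end{document}
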